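\documentclass[12pt]{amsproc}

\usepackage{amsmath, amsthm, amssymb, hyperref}

\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\Acal{{\mathcal A}}
\def\Mcal{{\mathcal M}}
\def\Scal{{\mathcal S}}
\def\Aut{\mathrm{Aut}}
\def\PGL{\mathrm{PGL}}
\def\GL{\mathrm{GL}}
\def\Hom{\mathrm{Hom}}
\def\diff{\mathrm{d}}
\def\Md{\mathcal{M}_d}
\def\Ratd{\mathrm{Rat}_d}
\def\mm{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Singular points of the moduli space of rational maps]{A direct determination of the singular locus of the moduli space of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Md$ be the moduli space of degree $d$ self-maps of $\PP^1$ over an algebraically closed field of characteristic $0$. Miasnikov, Stout and Williams proved that for $d>2$ the singular points of $\Md$ are exactly the classes of maps with a non-trivial automorphism. We give a short proof which uses neither Luna's slice theorem, nor the Chevalley--Shephard--Todd theorem, nor the classification of finite subgroups of $\PGL_2$. It consists of a count of coefficients, an averaging argument, and one Jacobian determinant. The same proof applies to endomorphisms of $\PP^N$.
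\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $0$, points are $k$-points, and $d>1$. A rational map of degree $d$ on $\PP^1$ can be written as
\begin{equation*}
\phi(X,Y)=\Big[\sum_{i=0}^d a_iX^{d-i}Y^i:\sum_{i=0}^d b_iX^{d-i}Y^i\Big],
\end{equation*}
where the two forms have non-zero resultant. Taking the $a_i$ and $b_i$ as homogeneous coordinates identifies the set $\Ratd$ of these maps with an affine open subset of $\PP^{2d+1}$. Let $R$ be its coordinate ring. The group $G=\PGL_2$ acts on $\Ratd$ by $\phi^g=g^{-1}\circ\phi\circ g$, and the stabilizer of $\phi$ is its {\it automorphism group} $\Aut(\phi)$.

\begin{dfn}
The {\it moduli space} of degree $d$ maps is $\Md=\operatorname{Spec}R^G$. The quotient map is written $\pi:\Ratd\to\Md$, $\phi\mapsto[\phi]$.
\end{dfn}

Silverman \cite{silverman:space} showed that this is a geometric quotient, so the fibers of $\pi$ are the orbits. Each $\Aut(\phi)$ is finite, and $\Md$ is an irreducible affine variety of dimension
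\begin{equation*}
n=\dim\Ratd-\dim G=2d-2
\end{equation*}
(see Theorem 4.36 and Proposition 4.65 of \cite{silverman:ads}). These are the only facts about $\Md$ that the proof takes for granted.

\begin{dfn}
The {\it automorphism loci} are
\begin{equation*}
A=\{\phi\in\Ratd\mid\Aut(\phi)\neq1\}\quad\text{and}\quad\Acal=\pi(A).
\end{equation*}
The {\it singular locus} $\Scal\subset\Md$ is the set of points whose Zariski tangent space has dimension greater than $n$.
\end{dfn}

We recall what is known about these loci. In degree $2$ they differ: $\Mcal_2\cong\AA^2$ is smooth, while $\Acal$ is a cubic curve (see \cite{milnor}, \cite{silverman:space}). West \cite{west} found that they agree in degree $3$, as part of his explicit description of $\Mcal_3$. The general result, an analogue of the Rauch--Popp--Oort theorem on moduli of curves, is due to Miasnikov, Stout and Williams \cite{msw}. Our purpose is to give a simpler proof of it.

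\begin{thm*}
If $d>2$, then $\Scal=\Acal$.
\end{thm*}

The proof in \cite{msw} uses Luna's slice theorem \cite{luna} to model $\Md$ near $[\phi]$ on the quotient of a vector space by $\Aut(\phi)$. It applies the Chevalley--Shephard--Todd theorem when $\Aut(\phi)$ has prime order. It then shows that such points are dense in $\Acal$, using the list of finite subgroups of $\PGL_2$ and the dimensions of the cyclic and dihedral loci. The density step can be bypassed by checking that no automorphism acts on the slice as a pseudoreflection, but that shortened argument still rests on both general theorems.

The proof below needs no local model of $\Md$. It takes place on $\Ratd$, in the Zariski topology, and follows a single integer.

\begin{dfn}
The {\it rank} of $\pi$ at $\phi$ is
\begin{equation*}
r(\phi)=\dim_k\{\diff_\phi f\mid f\in R^G\}.
\end{equation*}
\end{dfn}

There are three steps.
\begin{enumerate}
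\item A non-trivial diagonal element of $G$ scales $a_i$ and $b_i$ by different factors. This gives $\dim A\leq d+2$, and $r\leq d$ on $A$ (Section~\ref{Estimates}).
\item If $\phi\notin A$, averaging produces $n$ invariant equations for the orbit of $\phi$. This shows that $r(\phi)=n$ and that $[\phi]$ is smooth (Section~\ref{Singular}).
\item Over a neighborhood of a smooth point of $\Md$, the locus $r<n$ is the zero set of one determinant. For $d>2$ this locus is $A$, which is too small to be a hypersurface (Section~\ref{Singular}).
\end{enumerate}
Besides basic algebraic geometry and the usual description of orbits, the only tool is complete reducibility of representations of $G$.

The ingredients have antecedents. The weights in step (1) are computed in \cite{msw}, where the dimension of $A$ is also found, by a case analysis (see also \cite{hq}). Averaging is the standard device of invariant theory, and it underlies Luna's theorem as well. Step (3) adapts the classical Jacobian proof that a finite map between smooth varieties ramifies along a divisor. For finite groups that argument is one step in a proof of the Chevalley--Shephard--Todd theorem; see Section 11 of \cite{etingof}. Differentials of quotient maps for general reductive groups are studied in \cite{knop} and \cite{brion}. The simplification here comes from applying the Jacobian argument to $\pi$ itself, so that no slice has to be built and all automorphism groups are treated at once.

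In Section~\ref{Higher}, which is not needed for the theorem above, we show that a slightly longer count in step (1) gives the same conclusion for endomorphisms of $\PP^N$, for all $N\geq2$ and $d\geq 2$. We have not seen that statement elsewhere. The other results of \cite{msw}, on platonic groups, Picard and class groups, and the local topology of $\Md$, are not treated here.

\section{Dimension and rank estimates on the automorphism locus}\label{Estimates}

In this section we bound the size of $A$ and the rank of $\pi$ along it. By $\dim A$ we mean the dimension of the Zariski closure of $A$.

\begin{lem}\label{count}
We have $\dim A\leq d+2$, and $r(\phi)\leq d$ for every $\phi\in A$.
\end{lem}

\begin{proof}
Let $\sigma\neq1$ be an automorphism of $\phi$. It has finite order, so it is diagonalizable. After conjugating $\phi$, which does not change $r(\phi)$, we may assume that $\sigma=[\zeta X:Y]$ with $\zeta\neq1$. Then $\sigma$ acts on $\PP^{2d+1}$ through the linear map
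\begin{equation}\label{weights}
a_i\mapsto\zeta^{d-i-1}a_i,\qquad b_i\mapsto\zeta^{d-i}b_i\qquad(0\leq i\leq d).
\end{equation}
For each $i$ the two factors are different. Hence every eigenvalue of \eqref{weights} has multiplicity at most $d+1$, and the coefficient vector of $\phi$, being an eigenvector, satisfies $a_ib_i=0$ for all $i$.

Thus every point of $A$ is conjugate to a point of one of the finitely many subspaces $L\cong\PP^d$ obtained by setting one of $a_i,b_i$ equal to zero for each $i$. Each $L$ is stable under the diagonal torus $T\subset G$. The fiber of the map
\begin{equation*}
L\times G\to\PP^{2d+1},\qquad(\psi,g)\mapsto\psi^g
\end{equation*}
through $(\psi,g)$ therefore contains the curve $\{(\psi^t,t^{-1}g)\mid t\in T\}$. So the image has dimension at most $d+3-1$, and $\dim A\leq d+2$.

For the rank, divide by a coefficient which is non-zero at $\phi$ to get affine coordinates $x_1,\dots,x_{2d+1}$. In these coordinates $\sigma$ acts by $x_j\mapsto\lambda_jx_j$, and at most $d$ of the $\lambda_j$ equal $1$. For $f\in R^G$, differentiating $f(\psi^\sigma)=f(\psi)$ at the fixed point $\psi=\phi$ gives
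\begin{equation*}
(\lambda_j-1)\frac{\partial f}{\partial x_j}(\phi)=0.
\end{equation*}
So $\diff_\phi f$ lies in the span of the $\diff x_j$ with $\lambda_j=1$, and $r(\phi)\leq d$.
\end{proof}

\section{The singular locus of \texorpdfstring{$\Md$}{moduli space}}\label{Singular}

In this section we prove the theorem. We use two textbook facts, both of which depend on $k$ having characteristic $0$.

First, rational representations of $G$ are completely reducible. Consequently a surjection of rational $G$-modules is surjective on invariants, and there is an $R^G$-linear projection $\rho:R\to R^G$, the Reynolds operator, which maps each $G$-stable ideal into itself (see Chapter 1, \S\S1--2 of \cite{git}).

Second, the orbit map $g\mapsto\phi^g$ induces an isomorphism from the coset space of $\Aut(\phi)$ in $G$ onto the orbit of $\phi$ (see Proposition 6.7 of \cite{borel}). In particular its differential is injective, as $\Aut(\phi)$ is finite.

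\begin{lem}\label{free}
If $\Aut(\phi)=1$, then $r(\phi)=n$ and $[\phi]$ is a smooth point of $\Md$.
\end{lem}

\begin{proof}
The orbit $O$ of $\phi$ is a fiber of $\pi$, so it is a smooth closed subvariety of codimension $n$. Let $I\subset R$ be its ideal. Then $\mm=I^G$ is the maximal ideal of $[\phi]$, and $I/I^2$ is the module of sections of the conormal bundle of $O$.

Since the orbit map $G\to O$ is an isomorphism, translating a basis of the conormal space at $\phi$ by $G$ gives $n$ invariant sections which form a basis of $I/I^2$ over $R/I$. By complete reducibility they lift to invariants $f_1,\dots,f_n\in\mm$. The $\diff_\phi f_i$ are the chosen basis of the conormal space. Every invariant is constant on $O$, so its differential at $\phi$ lies in that space. Hence $r(\phi)=n$.

We also have $I=(f_1,\dots,f_n)+I^2$. By Nakayama's lemma, applied to $I/(f_1,\dots,f_n)$, there is an $h\in1+I$ with $hI\subset(f_1,\dots,f_n)$. Given $f\in\mm$, write $hf=\sum c_if_i$ with $c_i\in R$ and apply $\rho$:
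\begin{equation*}
\rho(h)f=\sum_{i=1}^n\rho(c_i)f_i.
\end{equation*}
As $\rho(h)\in1+\mm$, the $n$ elements $f_i$ span $\mm/\mm^2$. So $[\phi]$ is smooth.
\end{proof}

\begin{thm}\label{main}
If $d>2$, then $\Scal=\Acal$.
\end{thm}

\begin{proof}
Lemma~\ref{free} gives $\Scal\subset\Acal$. Since $d<2d-2=n$, Lemmas~\ref{count} and~\ref{free} together give
\begin{equation}\label{critical}
A=\{\psi\in\Ratd\mid r(\psi)<n\}.
\end{equation}

Suppose that $\phi\in A$ and that $[\phi]$ is smooth. Choose $f_1,\dots,f_n\in R^G$ whose differentials span the cotangent space of $\Md$ at $[\phi]$, and hence at every point of an open neighborhood $V$ of $[\phi]$. For $\psi\in\pi^{-1}(V)$ the span of the $\diff_\psi f_i$ then has dimension $r(\psi)$.

A basis of the Lie algebra of $G$ gives vector fields $\xi_1,\xi_2,\xi_3$ on $\Ratd$. They annihilate every invariant and are linearly independent at $\phi$. Choose $u_1,u_2,u_3\in R$ with $\det(\xi_iu_j)\neq0$ at $\phi$, and let $U\subset\pi^{-1}(V)$ be the open set where this determinant is non-zero. Consider the form of top degree
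\begin{equation*}
\omega=\diff f_1\wedge\dots\wedge\diff f_n\wedge\diff u_1\wedge\diff u_2\wedge\diff u_3 .
\end{equation*}
At a point of $U$, a linear relation among these $n+3$ differentials cannot involve the $\diff u_j$, as one sees by evaluating it on $\xi_1,\xi_2,\xi_3$. So $\omega$ vanishes at $\psi\in U$ exactly when the $\diff_\psi f_i$ are dependent, that is, when $r(\psi)<n$. By \eqref{critical}, the zero set of $\omega$ in $U$ is $A\cap U$.

In affine coordinates near $\phi$ we have $\omega=J\,\diff x_1\wedge\dots\wedge\diff x_{2d+1}$ for a single regular function $J$. It vanishes at $\phi$, so its zero set has dimension at least $2d$. Lemma~\ref{count} now gives $2d\leq d+2$, contrary to $d>2$.
\end{proof}

\begin{rem}
For $d=2$ the last inequality is an equality. In that case $A$ is indeed a hypersurface, lying over the cubic curve $\Acal\subset\AA^2$.
\end{rem}

\section{Endomorphisms of \texorpdfstring{$\PP^N$}{projective space}}\label{Higher}

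In this section $G=\PGL_{N+1}$, and $m=\binom{N+d}{d}$ is the number of monomials of degree $d$ in $N+1$ variables. Let $W$ be the space of $(N+1)$-tuples of forms of degree $d$, and let $\Hom_d^N\subset\PP(W)$ be the set of tuples with no common zero in $\PP^N$. This is an affine open subset, $G$ acts on it by conjugation with finite stabilizers, and the spectrum $\Md^N$ of its ring of invariants is a geometric quotient (see Sections 2 and 3 of \cite{levy}). Put $n=\dim\PP(W)-\dim G=\dim\Md^N$, and define $A$ and $r$ as before.

\begin{lem}\label{countN}
If $(N,d)\neq(1,2)$, then $A$ has codimension at least $2$, and $r(\phi)<n$ for every $\phi\in A$.
\end{lem}

\begin{proof}
We have $m-2N\geq2$, since this number equals $d-1$ when $N=1$ and is at least $(N^2-N+2)/2$ when $N\geq2$.

Let $\sigma\neq1$ be an automorphism of $\phi$. After conjugation it is represented by a diagonal matrix with entries $\zeta_0,\dots,\zeta_N$. Let $N+1-s$ be the largest multiplicity of an entry, so that $s\geq1$, and let $e$ be the number of ordered pairs $(i,j)$ with $\zeta_i\neq\zeta_j$. Each such pair involves one of the $s$ indices outside a fixed largest block of equal entries, so $e\leq2Ns$.

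The matrix multiplies the coefficient of $X^\alpha$ in the $i$-th form by $\zeta^\alpha/\zeta_i$. So the eigenspace $E\subset W$ with $\phi\in\PP(E)$ is a coordinate subspace, on which at least $s$ coefficients vanish for each $\alpha$. Its codimension $c$ satisfies
\begin{equation*}
c-e\geq s(m-2N)\geq2.
\end{equation*}

The centralizer of the matrix in $\GL_{N+1}$ preserves $E$, and its image $Z\subset G$ has codimension $e$. Arguing as in Lemma~\ref{count}, with $Z$ in place of $T$, the conjugates of $\PP(E)$ sweep out a set of codimension at least $c-e$. Only finitely many pairs $(E,Z)$ occur, which proves the first claim.

The differentials of invariants at $\phi$ are fixed by $\sigma$ and lie in the $n$-dimensional conormal space of the orbit. If they filled it, $\sigma$ would have the same number of eigenvalues different from $1$, counted with multiplicity, on $T_\phi\PP(W)$ as on the tangent space of the orbit. The latter is the Lie algebra of $G$ with the adjoint action, so these numbers are $c$ and $e$. Since $c>e$, we conclude that $r(\phi)<n$.
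\end{proof}

\begin{thm}
Let $N\geq1$ and $d\geq2$, with $(N,d)\neq(1,2)$. A point $[\phi]\in\Md^N$ is singular if and only if $\Aut(\phi)\neq1$.
\end{thm}

\begin{proof}
The two facts at the start of Section~\ref{Singular} hold for $\PGL_{N+1}$, and the proof of Lemma~\ref{free} is unchanged. With Lemma~\ref{countN} it shows that $A$ is the locus $r<n$. Repeat the proof of Theorem~\ref{main} with $\dim G$ vector fields and auxiliary functions in place of three. If some $\phi\in A$ had smooth image, then $A$ would be the zero set of one function near $\phi$, contradicting Lemma~\ref{countN}.
\end{proof}

\end{document}
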